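\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LI}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cf}{\mathbf{1}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Sel}{\mathrm{Sel}}
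\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\drec}{drec}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\loc}{loc}

\title[Pfaffian $\LI$-invariants]{Pfaffian $\LI$-invariants and leading terms of anticyclotomic Stickelberger elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F67; Secondary 11G18, 11G40}

\begin{document}

\begin{abstract}
Let $A$ be a modular elliptic curve over a totally real field $F$ and let $E/F$ be a CM extension. Bergunde and Gehrmann computed the leading terms of the anticyclotomic Stickelberger elements of $A$ when all exceptional primes split in $E$. We remove the splitting hypothesis. In rank zero the non-split primes jointly contribute the Pfaffian of a matrix of $\LI$-invariants attached to pairs of primes. Under explicit hypotheses on $p$ the formula is exact over $\Z_p$, tame part included. Up to bounded torsion it holds for every $p$ and extends to every Selmer rank, with an explicit constant in ranks zero and one.
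\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Let $A$ be a modular elliptic curve over a totally real field $F$ and let $E/F$ be a totally imaginary quadratic extension. Call a prime $\p$ of $F$ \emph{exceptional} if $A$ has multiplicative reduction at $\p$ which becomes split over $E$. Write $q_\p\in F_\p^\ast$ for the Tate period and put $d_\p=\ord_\p(q_\p)$. Each exceptional prime produces a trivial zero, and one asks for the first coefficient that these zeros do not force to vanish.

Bergunde and Gehrmann \cite{BG} attach a Stickelberger element $\Theta\in\Z[\G]$ to a definite quaternion algebra $B$, a modulus $\m$ and an anticyclotomic extension $L/E$ with group $\G$. Divide the exceptional primes dividing $\m$ into the set $S'$ of those that split in $E$ and the set $S$ of those that do not. Put $r=|S|$ and $k=|S\cup S'|$. They prove that $\Theta$ lies in the $k$-th power of the augmentation ideal $I$. For $S=\emptyset$ they show that
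\begin{equation}\label{old}
\prod_{\p\in S'}d_\p\cdot\Theta\equiv\pm\, Q_\emptyset\prod_{\p\in S'}(\rec_\p(q_\p)-1)\bmod I^{k+1}
\end{equation}
after multiplying both sides by auxiliary integers. Here $Q_\emptyset$ is a toric period, essentially a square root of $L(A/E,1)$. This extends work of Bertolini--Darmon \cite{BD99} and Molina \cite{Mo}.

For $F=\Q$ and a single inert prime, the leading term is given by a Heegner point \cite{BD98}. For several inert primes Fornea--Gehrmann \cite{FG} identify it with a \emph{plectic invariant}, which is defined by $p$-adic integration; see also Hern\'andez--Molina \cite{HM}. When $A(E)$ has rank at least $r$, this invariant is conjectured to be a determinant of global points. For smaller rank, in particular for rank zero or one and $r\geq2$, Fornea, Guitart and Masdeu leave its arithmetic meaning open \cite[\S1.2]{FGM}. This is the case we are mainly concerned with.

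Suppose that the $p$-Selmer group of $A/E$ vanishes. For $\q\in S$, a character $l_\q\colon E_\q^\ast/F_\q^\ast\to\Z/p^m$ is also a character of $A(E_\q)=E_\q^\ast/q_\q^\Z$. There is a unique class $s(l_\q)\in\HH^1(E,A[p^m])$ that satisfies the Selmer conditions away from $\q$ and whose Tate pairing with $A(E_\q)$ is $l_\q$. Put
\[
\LI_{\p\q}(l_\p,l_\q)=l_\p(\loc_\p s(l_\q))\quad(\p\neq\q),\qquad \LI_{\p\p}=0.
\]
This is an alternating matrix. For even $r$, Theorem \ref{integral} gives the congruence
\begin{equation}\label{new}
\Theta\equiv\pm\, Q_\emptyset\cdot\prod_{\p\in S'}\frac{\rec_\p(q_\p)-1}{d_\p}\cdot\drec\bigl(\Pf(\LI_{\p\q})_{\p,\q\in S}\bigr)\bmod I^{k+1}
\end{equation}
in $\Z_p[\G]$, with no auxiliary factor. The period $Q_\emptyset$ is now taken on the quaternion algebra that ramifies in addition at $S$, and $\drec$ is the product of the maps $\rec_\p-1$. The hypotheses on $p$ are (H1)--(H3) of Section \ref{setup}. The primes of $S$ may have any residue characteristic, so \eqref{new} has content already for $F=\Q$ and $r=2$, where the leading term is torsion.

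Theorem \ref{rational} treats all primes $p$ and all Selmer ranks $\rho$, up to bounded torsion and without (H1)--(H3). The matrix is then bordered by the localizations of Selmer classes, and the leading term is its Pfaffian evaluated on an element $\omega$ of the top exterior power of the Selmer group. For $\rho=0$ the element $\omega$ is $Q_\emptyset$, and for $\rho=1$ it is a Heegner point. For $\rho\geq r$ the Pfaffian degenerates to a determinant or to zero, as \cite{FGM,FG} lead one to expect.

For $\rho\geq2$ we do not show that $\omega$ is non-zero or that it comes from rational points. We also make no claim about the non-vanishing of the Pfaffian, or about the non-CM extensions and larger coefficient fields allowed in \cite{BG}.

The proof compares all quaternion algebras obtained from $B$ by changing invariants inside $S$. The indefinite ones carry derivatives of CM points. Such classes are studied in \cite{DF,FG2} for one inert prime and by Fornea \cite{Fo} for several. They satisfy two reciprocity laws, modelled on \cite{BD98} and \cite{BD97} and arranged as in a bipartite Euler system \cite{Ho}; for inert primes the first law is essentially in \cite{Fo}. We make the constants exact by a degree computation in the manner of Ribet--Takahashi \cite{RT}, and we add a local isotropy relation. Global duality then yields a recursion, which the Pfaffian solves. Theorem \ref{rational} also uses Kolyvagin's method \cite{Ko,Gr91,Ne}.

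\bigskip
\textbf{Notations}.
We fix a prime $p$, and $I$ is the augmentation ideal of $\Z_p[\G]$. The absolute Galois group of a field $H$ is $\Gamma_H$, and $\A$ is the adele ring of $F$. We put $T=E^\ast/F^\ast$. The image of $(\OO_{F_\p}+\p^n\OO_{E_\p})^\ast$ in $T_\p=T(F_\p)$ is $U_\p^{(n)}$, and $\widehat T_\p$ is the pro-$p$ completion of $T_\p$. Homomorphisms on $T_\p$ are continuous. The Pfaffian of the empty matrix is $1$, and that of a matrix of odd size is $0$. References to \cite{BG} use the numbering of the arXiv version.

\section{Derivatives of local points}
This section contains the local properties of the classes constructed in Section \ref{classes}.

\subsection{Kummer classes}\label{kummer}
Let $H$ be a field containing $E$, let $Y$ be a torsion-free discrete $\Gamma_H$-module and let $y\colon Y\to A(\overline H)$ be an equivariant homomorphism. Let $v\in Y$ be invariant modulo $p^mY$ and choose $P$ with $p^mP=y(v)$. Following McCallum (see \cite[\S4]{Gr91}), define $\kappa_y(v)\in\HH^1(H,A[p^m])$ by the cocycle
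\begin{equation}\label{cocycle}
g\longmapsto (g-1)P-y\bigl((g-1)v/p^m\bigr).
\end{equation}
This class is additive in $y$ and $v$ and depends only on $v$ modulo $p^m$. It is functorial in $Y$ and compatible with restriction and with lowering $m$. If $v$ is invariant, it is the Kummer class of $y(v)$. If $Y$ is free of finite rank, it is the value at $v$ of the class
\[
Z_y\in\HH^1(H,\Hom(Y,A[p^m])),
\]
the coboundary of $y$ for multiplication by $p^m$ on $\Hom(Y,A(\overline H))$.

\subsection{Tate curves}
Let $\p$ be an exceptional prime that does not split in $E$. Through the surjection $A(E_\p)=E_\p^\ast/q_\p^\Z\to T_\p$ we regard a homomorphism $l\colon T_\p\to\Z/p^m$ as a character of $A(E_\p)$. The Tate pairing $(\,,\,)_\p$ on $\HH^1(E_\p,A[p^m])$ is symmetric. We write $\partial_\p\beta$ for the restriction of $(\beta,\cdot)_\p$ to $A(E_\p)$. The kernel of $\partial_\p$ is $A(E_\p)/p^m$.

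Choose $n\geq1$ such that $l$ factors through $\Delta=T_\p/U_\p^{(n)}$, and let $E_{\p,n}/E_\p$ be the class field with group $\Delta$. Put $Y=C(\Delta,\Z)/\Z$, so that $l$ is an invariant element of $Y/p^m$. Let $y\colon Y\to A(E_{\p,n})$ be equivariant and let $u\in E_{\p,n}^\ast$ represent $y(\cf_{\{1\}})$. As $y$ kills the constants, the norm of $u$ to $E_\p$ is $q_\p^{a}$ for some $a\in\Z$.

\begin{Lemma}\label{local}
\textup{(i)} We have $\partial_\p\kappa_y(l)=\pm a\,l$, with a sign that depends only on conventions.

\textup{(ii)} If $e\in\HH^1(E_\p,A[p^m])$ satisfies $\partial_\p e=l$ and $(e,e)_\p=0$, then $8(\kappa_y(l),e)_\p=0$.
\end{Lemma}

\begin{proof}
Lift $y$ to the equivariant map $\tilde y\colon C(\Delta,\Z)\to E_{\p,n}^\ast$ with $\tilde y(\cf_{\{1\}})=u$, and lift $l$ to a function $\tilde l\colon\Delta\to\Z$. Write $(g-1)\tilde l=-\tilde l(g)\cf_\Delta+p^mh_g$. If $b^{p^m}=\tilde y(\tilde l)$, the value of \eqref{cocycle} at $g$ is represented by $g(b)b^{-1}\tilde y(h_g)^{-1}$, whose $p^m$-th power is $q_\p^{-a\tilde l(g)}$. So $\kappa_y(l)$ maps to the character $-al$ under $A[p^m]\to A[p^m]/\mu_{p^m}=\Z/p^m$. Kummer classes of points of $A(E_\p)$ come from $\HH^1(E_\p,\mu_{p^m})$, and (i) follows from local class field theory.

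For (ii) put $D=(\Z/p^m)[X]/(X^3)$. The function $\Psi=1+2lX+2l^2X^2$ is a character $\Delta\to D^\ast$. Let $y'$ be a second equivariant map. Evaluating $Z_y$ at $\Psi-1$ and $Z_{y'}$ at $\Psi^{-1}-1$ gives classes
\[
z\in\HH^1(E_\p,A[p^m]\otimes XD(\Psi)),\qquad z'\in\HH^1(E_\p,A[p^m]\otimes XD(\Psi^{-1})).
\]
Modulo $X^2$ they are $2X\kappa_y(l)$ and $-2X\kappa_{y'}(l)$. Hence their cup product in $\HH^2(E_\p,\mu_{p^m}\otimes D)=D$ is $-4X^2(\kappa_y(l),\kappa_{y'}(l))_\p$. After enlarging $XD$ to $D$, the two classes come from the Kummer classes of $\tilde y$ and $\tilde y'$, which have coefficients in $\mu_{p^m}$. This subgroup is isotropic for the Weil pairing. Therefore
\[
4(\kappa_y(l),\kappa_{y'}(l))_\p=0\quad\text{for all }y,y'.
\]
Since $q_\p\in F_\p^\ast$ is a norm from $E_{\p,n}$, we can choose $y'$ such that $e'=\kappa_{y'}(l)$ has $\partial_\p e'=l$. Then $P=e-e'$ lies in $A(E_\p)/p^m$, and $0=4(e,e)_\p=8l(P)$. Thus $8(\kappa_y(l),e)_\p=8(\kappa_y(l),e')_\p\pm8a\,l(P)=0$.
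\end{proof}

\section{Quaternionic forms and Shimura curves}
We transport the newform to the quaternion algebras indexed by subsets of $S$, and we separate the contribution of the split primes.

\subsection{The setting}\label{setup}
Let $\pi$ be the automorphic representation of $A$. Let $B\supset E$ be a totally definite quaternion algebra over $F$ such that $\pi$ is special at its ramified primes, and put $G=B^\ast/F^\ast$. Let $\m=\mathfrak c\prod_{\p\in S\cup S'}\p^{m_\p}$ be an allowable modulus in the sense of \cite[\S2.3]{BG}, with $m_\p\geq1$ and $\mathfrak c$ prime to $S\cup S'$. In particular $B$ is split at $S\cup S'$. We assume $S\cup S'\neq\emptyset$. Then $A$ has no complex multiplication, so the torsion subgroup of $A(E^{\mathrm{ab}})$ has finite order $n_A$ by \cite{Se}.

For $L/E$ of conductor dividing $\m$, the Stickelberger element of \cite{BG} is
\[
\Theta=\sum_{t\in T(F)\backslash T(\A^\infty)/U_T(\m)^+}f^{\mathrm{new}}(tg_\m)\rec(t).
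\]
Here $f^{\mathrm{new}}$ is the primitive integral newform on $G$, the element $g_\m$ gives an embedding of conductor $\m$, and $U_T(\m)^+$ is the unit group of conductor $\m$, made torsion-free at one auxiliary prime. Put $U=U_T(\mathfrak c)^+\prod_{\p\in S}T_\p$. Let $U^{\max}$ be the maximal compact subgroup of $T(\A^\infty)$ and set
\[
C=8\,[U^{\max}:U]\cdot\mathrm{Tam}(A/E),
\]
where the last factor is the product of the Tamagawa numbers. Note that $d_\p\mid C$ for every exceptional $\p$. Fix representatives $t_i$ of $T(F)\backslash T(\A^\infty)/U$ with trivial components at $S$. The following hypotheses are in force only where we say so.
\begin{itemize}
\item[(H1)] $p\nmid C$, and $p$ is unramified in $E$.
\item[(H2)] The $\Gamma_E$-module $A[p]$ is absolutely irreducible. In particular $p\nmid n_A$.
\item[(H3)] The $p$-Selmer group $\Sel_p(A/E)$ vanishes.
\end{itemize}

For exceptional $\p$ put $\xi_\p=1$ if the reduction is split over $F_\p$, and $\xi_\p=-1$ otherwise. Let $\St_\p=C^\infty(\mathbb P^1(F_\p),\Z)/\Z$, with the action of $G_\p$ twisted by $\xi_\p^{\ord_\p\det}$. It is a lattice in $\pi_\p$. For $\p\in S$ it is identified with $C^\infty(T_\p,\Z)/\Z$ as a $T_\p$-module \cite[\S2.2]{BG}. It is generated under $G_\p$ by the Iwahori-fixed vector $\varphi_\p=\cf_{U_\p^{(1)}}$.

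The component of $g_\m f^{\mathrm{new}}$ at $\p\in S\cup S'$ is $\pm\cf_{U_\p^{(m_\p)}}$. Replace it by $\varphi_\p$ for $\p\in S$ and by $\cf_{\OO_{F_\p}}$ for $\p\in S'$, and call the result $f_S$. Up to sign this is a translate of $f^{\mathrm{new}}$, so it takes values in $\Z$. It is fixed by the components of $U$ outside $S$.

\subsection{Slopes of modular parametrizations}\label{slopes}
We use the language of \cite[Chapter 3]{YZZ}, always dividing by the centre. Let $\BB$ be a totally definite quaternion algebra over $\A$ to which $\pi$ transfers, and let $\pi_\BB$ be the $\Q$-model of the transfer.

If $\BB$ is coherent, that is, comes from an algebra over $F$, then $\pi_\BB$ consists of $\Q$-valued automorphic forms. If $\BB$ is incoherent, it defines Shimura curves $X_K$ over $F$ with Jacobians $J_K$. Then $\pi_\BB=\varinjlim\Hom(J_K,A)\otimes\Q$ is spanned by the morphisms $X_K\to A$ that send the Hodge classes to torsion. A torsion element of this group of morphisms is locally constant with values in $A(F^{\mathrm{ab}})$. Hence the $n_A$-th multiples form a subgroup $\MM^0$ that embeds equivariantly in $\pi_\BB$. We put $\MM=C\MM^0$.

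Let $\BB$ be incoherent and $\p$ exceptional. Changing the invariant at $\p$ gives a coherent algebra $\BB'$, with adjoint group $G'$ over $F$. For each of the two algebras take as level at $\p$ an Iwahori subgroup in the split case and the unit group of the maximal order in the ramified case. Call these $K_\p$ and $K'_\p$, and let $K=K_\p K^\p$ with $K^\p$ sufficiently small.

Over the completed maximal unramified extension $\breve F_\p$, the curve $X_K$ has a regular semistable model. Its double points are indexed by
\begin{equation}\label{double}
G'(F)\backslash G'(\A^\infty)/K'_\p K^\p .
\end{equation}
The indexing, and an ordering of the two branches, are compatible with the action of $G'(\A^{\p,\infty})$. See \cite{BZ} for $\BB_\p$ ramified and \cite{Ca,Ja} for $\BB_\p$ split.

The tube of a double point is an annulus $z_1z_2=\varpi_\p$. On it, a morphism $\phi\colon X_K\to A=\mathbb G_m/q_\p^\Z$ lifts to a unit $u$ over $\breve F_\p$, and
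\begin{equation}\label{slope}
\ord_\p u=b+\nu\ord_\p z_1\qquad\text{with }b,\nu\in\Z.
\end{equation}
The slopes $\nu$ form a function $\nu_\p(\phi)$ on \eqref{double}. For such a function let $\|\cdot\|^2$ be the sum of the squares of its values. For a morphism put $\|\phi\|^2=\deg\phi$, and extend this quadratically to rational multiples.

\begin{Lemma}\label{degree}
The map $\nu_\p$ is a $G'(\A^{\p,\infty})$-equivariant isomorphism $\pi_\BB^{K_\p}\to\pi_{\BB'}^{K'_\p}$ with $\|\nu_\p(\phi)\|^2=d_\p\|\phi\|^2$. If \textup{(H1)} and \textup{(H2)} hold, $\BB_\p$ is ramified and $\nu_\p(\phi)$ is $p$-integral, then $\phi\in\MM\otimes\Z_{(p)}$.
\end{Lemma}

\begin{proof}
The character group of the toric part of $J_K$ is the first homology of the dual graph. The slopes are the coordinates of the pullback under $\phi_\ast$ of a generator of the character group of $A$. For the monodromy pairing \cite[Exp.~IX]{SGA} the edges are orthonormal and this generator has norm $d_\p$. So the norm formula follows from $\phi_\ast\phi^\ast=\deg\phi$. In particular $\nu_\p$ is injective, and strong multiplicity one identifies its image.

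For the last claim it suffices to show that $\phi\in\MM$ lies in $p\MM\otimes\Z_{(p)}$ if $p$ divides all its slopes. In that case $\phi_\ast$ kills the $p$-torsion of the torus uniformizing $J_K$, so $\phi_\ast(J_K[p])$ is unramified at $\p$. But $A[p]$ is irreducible, and it is ramified at $\p$ because $p\nmid d_\p$. Hence $\phi_\ast=p\psi$ with $\psi\in\Hom(J_K,A)$.

Let $F'/F$ be an abelian extension over which the components of $X_K$ are defined. The $\Gamma_{F'}$-module $A[p]$ is semisimple without invariants, so some element acts on it without eigenvalue $1$. Thus there is a good prime $\ell$, split in $F'$, with $a_\ell\not\equiv N\ell+1\bmod p$. If $\mathbb T_\ell$ is its Hecke correspondence, the morphism $P\mapsto\psi((\mathbb T_\ell-N\ell-1)P)$ represents $(a_\ell-N\ell-1)\phi/p$.
\end{proof}

Suppose that $\BB_\p$ is ramified, and let $\mathcal H_\p$ be the Drinfeld upper half plane. The theorem of Cerednik--Drinfeld \cite{BZ} says that
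\[
X_K(\C_\p)=G'(F)\backslash\bigl(\mathcal H_\p\times\Z/2\times G'(\A^{\p,\infty})/K^\p\bigr).
\]
A uniformizer of $\BB_\p$ translates $\Z/2$, and it acts on $\pi_\BB$ by $\xi_\p$. An element $\sigma\in\Gamma_{F_\p}$ acts naturally on $\mathcal H_\p$ and translates $\Z/2$ by its Frobenius degree.

For $\phi\in\MM$, lift $z\mapsto\phi([z,0,g])$ to a unit $u_g$ on $\mathcal H_\p$. The Tate parametrization is also twisted by $\xi_\p$, so the two twists cancel. Together with van der Put's description of units \cite[\S2.7]{FP} this gives
\begin{equation}\label{vdp}
u_g(\sigma z)\equiv\sigma u_g(z)\bmod q_\p^\Z,\qquad
\frac{u_g(z)}{u_g(z')}=\int^{\times}_{\mathbb P^1(F_\p)}\frac{b-z}{b-z'}\,d\mu_g(b).
\end{equation}
The integral is multiplicative, and the values of $\mu_g$ on balls are the slopes. In other words, if $\nu_\p(\phi)=v\otimes\varphi_\p$ with $\varphi_\p$ the characteristic function of a ball, then $\mu_g(\varphi)=\pm(v\otimes\varphi)(g)$ for a fixed sign.

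\subsection{Toric periods}\label{periods}
For $\Sigma\subseteq S$ let $\BB_\Sigma\supset\A_E$ be obtained from $B\otimes\A$ by changing the invariants at $S\setminus\Sigma$. Call $\Sigma$ \emph{definite} if $|S\setminus\Sigma|$ is even, and \emph{indefinite} otherwise. In the first case $\BB_\Sigma$ is coherent, and we choose a rational structure containing $E$. The representation $\pi_{\BB_\Sigma}$ is $\pi_B^S\otimes\St_\Sigma$, where $\St_\Sigma=\bigotimes_{\p\in\Sigma}\St_\p$. For $\p\in S\setminus\Sigma$ the group $T_\p$ acts trivially on it.

Starting from $f_S$, define vectors $f_\Sigma\in\pi_{\BB_\Sigma}$ by descending induction through the relations
\begin{equation}\label{normal}
\nu_\p(f_\Sigma)=\pm f_{\Sigma\cup\{\p\}}\quad(\p\in S\setminus\Sigma),\qquad
\nu_\q(f_\Sigma)=\pm d_\q f_{\Sigma\setminus\{\q\}}\quad(\q\in\Sigma)
\end{equation}
for indefinite $\Sigma$. These relations are consistent. Indeed, by Schur's lemma every path from $S$ to $\Sigma$ leads to the same line. By Lemma \ref{degree} it leads to a vector with
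\[
\|f_\Sigma\|^2=\|f_S\|^2\Big/\prod_{\p\in S\setminus\Sigma}d_\p ,
\]
where all norms are computed at one small level away from $S$. This determines $f_\Sigma$ up to sign.

Write $\varphi\mapsto f_\Sigma[\varphi]$ for the equivariant map $\St_\Sigma\to\pi_{\BB_\Sigma}$ that sends $\otimes\varphi_\p$ to $f_\Sigma$. If $f_\Sigma$ is $\Z$-valued, or lies in $\MM$, then so does every $f_\Sigma[\varphi]$.

For definite $\Sigma$ the rule $\varphi\mapsto\sum_if_\Sigma[\varphi](t_i)$ is a bounded measure $\mu_\Sigma$ on $\prod_{\p\in\Sigma}T_\p$. Put
\[
\TT_\Sigma=\bigotimes_{\p\in\Sigma}\widehat T_\p,\qquad Q_\Sigma=\int\bigotimes_{\p\in\Sigma}t_\p\;d\mu_\Sigma(t).
\]
This element lies in $\TT_\Sigma$ if $f_\Sigma$ is $p$-integral, and in $\TT_\Sigma\otimes\Q_p$ in general. For inert primes it is the plectic invariant. Its value on a family $l=(l_\p)$ of homomorphisms $T_\p\to\Z/p^m$ is
\[
Q_\Sigma(l)=\sum_if_\Sigma[\otimes_{\p\in\Sigma} l_\p](t_i).
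\]
The function $f_\Sigma[\otimes l_\p]$ is $U$-invariant modulo $p^m$, so this sum does not depend on the representatives $t_i$. For even $r$ the number $Q_\emptyset\in\Q$ is a classical toric period. By Waldspurger's formula its square is $L(A/E,1)$ up to a period and explicit local factors (see \cite[\S3.2]{BG}).

Let $\drec\colon\TT_S\to I^r/I^{r+1}$ send $\otimes t_\p$ to $\prod(\rec_\p(t_\p)-1)$.

\begin{Proposition}\label{split}
There is an integer $n\geq1$, independent of $L$ and of the $m_\p$, such that
\[
n\prod_{\p\in S'}d_\p\cdot\Theta\equiv\pm\, n\prod_{\p\in S'}(\rec_\p(q_\p)-1)\cdot\drec(Q_S)\bmod I^{k+1}.
\]
Under \textup{(H1)} and \textup{(H2)} one can take $n$ prime to $p$.
\end{Proposition}

\begin{proof}
For $\p\in S'$ consider the incoherent algebra obtained from $B$ by changing the invariant at $\p$. Choose $n$ with $nf_S\in\nu_\p(\MM)$ for all $\p\in S'$. Lemma \ref{degree} gives the last assertion. Let $\kappa'$ be the special modular symbol \cite[\S2.3]{BG} attached to $nf_S$, and let $\Delta(\kappa')$ be its pullback to the torus.

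To a homomorphism $l$ on $T_\p$, \cite[\S1.2]{BG} attaches a class $c_l$, additive in $l$. For $\p\in S$ it is $l$ itself. For $\p\in S'$ it comes from the class $b_l$ of an extension $\mathcal E(l)$ of the trivial representation by the Steinberg representation. We use three results of \cite{BG}.
\begin{itemize}
\item[(a)] Modulo $I^{k+1}$ we have $\Theta\equiv\pm\Delta(\kappa')\cap\bigl((\bigcup_{\p\in S\cup S'}c_{\rec_\p-1})\cap\overline c\bigr)$ for a fundamental class $\overline c$, where $\rec_\p-1$ takes values in $I/I^2$ (Proposition 1.6 and the proof of Lemma 2.15).
\item[(b)] For $\p\in S'$ the class $\Delta(\kappa')\cup c_l$ is the pullback of $\kappa'\cup b_l$ (Corollary 4.3).
\item[(c)] Replacing $c_{\rec_\p-1}$ by $c_{\ord_\p}$ for all $\p\in S'$ turns the expression in (a), up to sign, into the one for the part of $\m$ prime to $S'$ (Lemmas 1.4 and 2.7(ii) and Remark 1.5, combined as in Lemma 4.6). The latter is $n\drec(Q_S)$ by definition.
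\end{itemize}
The homomorphism $d_\p(\rec_\p-1)-(\rec_\p(q_\p)-1)\ord_\p$ kills $q_\p$. So it remains to show that $\kappa'\cup b_l=0$ whenever $\p\in S'$ and $l(q_\p)=0$.

By \cite[Lemma 4.8]{BG} the extension attached to $F_\p^\ast\hookrightarrow\C_\p^\ast$ is the pushout of $\mathrm{Div}(\mathcal H_\p)$ along the map that sends a divisor of degree zero to a rational function with that divisor. For $\phi\in\MM$, formula \eqref{vdp} shows that $u_g$ and integration against $\mu_g$ glue to a Galois-equivariant homomorphism from this pushout to $\C_\p^\ast/q_\p^\Z$. Its restriction to $\mathcal E(\mathrm{id}_{F_\p^\ast})$ takes values in $A(F_\p)=F_\p^\ast/q_\p^\Z$, so it can be composed with $l$. The construction is $G(F)$-invariant, additive in $\phi$, and compatible with translations away from $\p$. Apply it to the translates of $\nu_\p^{-1}(nf_S)$. We obtain an invariant extension to $\mathcal E(\mathrm{id}_{F_\p^\ast})$ of the composite of $l$ with integration against $\kappa'$. The obstruction to such an extension is $\kappa'\cup b_l$, which therefore vanishes.
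\end{proof}

\section{Derivatives of CM points}\label{classes}
We now multiply all $f_\Sigma$ by one positive integer, so that they are $\Z$-valued for definite $\Sigma$ and lie in $\MM$ for indefinite $\Sigma$. This is harmless for the linear identities below. Under (H1) and (H2), Lemma \ref{degree} and \eqref{normal} show by descending induction that the integer can be chosen prime to $p$.

\subsection{Reciprocity laws}
Let $\Sigma$ be indefinite. The tower of Shimura curves of $\BB_\Sigma$ has a point $x$, defined over $E^{\mathrm{ab}}$ and fixed by $T(F)$, with $\rec(t)x=xt$ for $t\in T(\A^\infty)$ \cite[\S3.1]{YZZ}. For $v\in\MM^0$ put
\[
y(v)=\sum_i(t_iv)(x)\in Y=n_AA(E^{\mathrm{ab}}).
\]
The group $Y$ is torsion-free. If $v$ is $U$-invariant modulo $p^m\MM^0$, then $y(v)$ is $\Gamma_E$-invariant modulo $p^mY$. Section \ref{kummer}, applied to the inclusion of $Y$, gives a class $\kappa(v)\in\HH^1(E,A[p^m])$. For homomorphisms $l_\p\colon T_\p\to\Z/p^m$ with lifts $\tilde l_\p\in\St_\p$ we put
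\[
\kappa_\Sigma(l)=\kappa\bigl(f_\Sigma[\otimes_{\p\in\Sigma}\tilde l_\p]\bigr).
\]

\begin{Proposition}\label{reciprocity}
The class $\kappa=\kappa_\Sigma(l)$ has the following properties.
\begin{itemize}
\item[(i)] At every place $w$ of $E$ not above $\Sigma$ it lies in $A(E_w)/p^m$.
\item[(ii)] For $\p\in S\setminus\Sigma$ we have $l_\p(\loc_\p\kappa)=\pm Q_{\Sigma\cup\{\p\}}(l)$.
\item[(iii)] For $\q\in\Sigma$ we have $\partial_\q\kappa=\pm Q_{\Sigma\setminus\{\q\}}(l)\cdot l_\q$.
\item[(iv)] For $\q\in\Sigma$ we have $(\kappa,e)_\q=0$ whenever $\partial_\q e=l_\q$ and $(e,e)_\q=0$.
\end{itemize}
\end{Proposition}

\begin{proof}
Write $v=f_\Sigma[\otimes\tilde l_\p]=Cv_0$, so that $\kappa=C\kappa(v_0)$.

(i) A subgroup of index dividing $[U^{\max}:U]$ in the inertia group at $w$ fixes $y(v_0)$. By \eqref{cocycle}, the image of $[U^{\max}:U]\kappa(v_0)$ in $\HH^1(E_w,A)$ is therefore unramified. Unramified classes are killed by the Tamagawa number \cite[I.3.8]{Mi}.

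(ii) As $T_\p$ acts trivially, $\loc_\p\kappa$ is the Kummer class of $y(v)\in A(E_\p)$. Since $x$ is fixed by $T(F)$, the Skolem--Noether theorem lets us write $x=[z,j,t]$ with $t\in T(\A^{\p,\infty})$ and $z\in\mathcal H_\p(E_\p)$ fixed by $T_\p$. In the coordinate $(b-z)/(b-\bar z)$ an element $a\in T_\p$ acts as multiplication by $(a/\bar a)^{\pm1}$. So \eqref{vdp} for $\phi=v$ gives
\[
u_g(z)\big/\overline{u_g(z)}=\int_{T_\p}^\times(a/\bar a)^{\pm1}\,d\mu_g(a).
\]
This holds first modulo $q_\p^\Z$, and then exactly because both sides are units. The map $a\mapsto a/\bar a$ is injective on $T_\p$. Hence $l_\p(u_g(z))=\pm\mu_g(l_\p)$. Now sum over $g=tt_i$ and use \eqref{normal}.

(iii), (iv) Write $v=v^\q\otimes\tilde l_\q$ and take $n\geq1$ large. By functoriality, $\loc_\q\kappa$ is the class of Lemma \ref{local} for the map $\varphi\mapsto y(v^\q\otimes\varphi)$. Since $8\mid C$, this proves (iv). For (iii) we compute the exponent $a$ of that lemma.

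We have $\cf_{U_\q^{(n)}}=\pm g_n\varphi_\q$, where $g_n\in G_\q$ moves the edge of $\varphi_\q$ to one joining vertices of conductors $\q^{n-1}$ and $\q^n$ \cite[\S2.2]{BG}. Thus
\[
y(v^\q\otimes\cf_{U_\q^{(n)}})=\pm\phi(xg_n),\qquad\phi=\sum_it_i(v^\q\otimes\varphi_\q)\in\MM.
\]
We use the standard description of the reduction of CM points at a non-split prime (\cite[\S5]{Zh}, \cite[\S3]{CV}). The point $xg_n$ reduces to a double point $tg'$ with $t\in T(\A^{\q,\infty})$ and $g'\in G'_\q$. One of its two images at maximal level at $\q$ is a quasi-canonical lifting of level $n$.

By Gross \cite[Proposition 5.3]{Gr86}, the deformation parameter of such a lifting is a uniformizer of the completed maximal unramified extension of $E_{\q,n}$. This parameter lies in the maximal ideal $(z_1,z_2)$ of the double point. Hence $z_1(xg_n)$ or $z_2(xg_n)$ is a uniformizer.

Since $d_\q\mid C$, the integers $b$ and $\nu$ in \eqref{slope} are divisible by $d_\q$. Multiplying $u$ by a power of $q_\q$, we can therefore arrange either $\ord u=\nu\ord z_1$ or $\ord u=-\nu\ord z_2$, as we please. So $\phi(xg_n)$ has a representative in $E_{\q,n}^\ast$ of normalized valuation $\pm\nu$. The residue degree of $E_{\q,n}/E_\q$ equals the ramification index of $E_\q/F_\q$. Taking the norm gives $a=\pm\nu/d_\q$.

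Finally, $g'$ acts by a sign on $\pi_{\BB_{\Sigma\setminus\{\q\}}}$. So \eqref{normal} gives
\[
\nu/d_\q=\pm\sum_if_{\Sigma\setminus\{\q\}}[\otimes_{\p\neq\q}\tilde l_\p](tt_i)\equiv\pm Q_{\Sigma\setminus\{\q\}}(l)\bmod p^m.\qedhere
\]
\end{proof}

\subsection{Modified Selmer groups}\label{modified}
This subsection is needed only for Theorem \ref{rational}. Suppose that all primes of $S$ lie above $p$. Let $V=V_pA$, and let $l_\p\colon T_\p\to\Z_p$ be non-zero for $\p\in S$. The subspace $\HH^1_f(E_\p,V)$ is maximal isotropic, so there is an isotropic class $e_\p$ with $\partial_\p e_\p=l_\p$. After scaling $l_\p$ we may assume that $e_\p$ is integral. Put
\[
\mathcal F_\p=\Q_pe_\p\oplus\ker\bigl(l_\p|_{\HH^1_f}\bigr)=\{\beta\mid\partial_\p\beta\in\Q_pl_\p,\ (\beta,e_\p)_\p=0\}.
\]
This is the unique maximal isotropic subspace that meets $\HH_f^1$ exactly in $\ker l_\p$.

Let $\Sel_\Sigma(l)\subseteq\HH^1(E,V)$ be defined by the conditions $\mathcal F_\p$ at $\Sigma$ and $\HH^1_f$ elsewhere. It is stable under a complex conjugation $c$, because conjugation sends $l_\p$ to $\pm l_\p$. For indefinite $\Sigma$ the limit over $m$ is a class $\kappa_\Sigma(l)\in\Sel_\Sigma(l)$, and Proposition \ref{reciprocity} remains true for it.

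\begin{Proposition}\label{kolyvagin}
If $\kappa=\kappa_\Sigma(l)$ is non-zero, it spans $\Sel_\Sigma(l)$.
\end{Proposition}

\begin{proof}
Put $N_m=\Gamma_{E(A[p^m])}$ and $N=\bigcap_mN_m$. For $\beta\in\HH^1(E,A[p^m])$ define a homomorphism on $N_m$ by
\[
\hat\beta(h)=\beta((ch)^2)=\beta(chc)+\beta(h).
\]
For $\beta\in\HH^1(E,V)$ define $\hat\beta$ on $N$ in the same way. By \cite{Se}, the image of $\Gamma_E$ spans $\mathrm{End}(V)$ and contains a scalar other than $1$. So a non-zero class has non-zero restriction to $N$, and the image of this restriction spans $V$. In terms of eigencomponents, $\hat\beta=(1+c)\beta^++(1-c)\beta^-$. Hence $\beta\mapsto\hat\beta$ is injective on $\HH^1(E,V)$.

Let $\ell$ be an inert prime, outside a finite set, with a Frobenius $\Fr\in cN_m$. Then $p^m$ divides $N\ell+1$ and $a_\ell$. Let $\sigma$ be an inertia element whose image generates the cyclic group $T_\ell/U_\ell^{(1)}$ of order $N\ell+1$. Let $g_\ell\in G_\ell$ move the vertex fixed by $T_\ell$ to a neighbour, and put $D_\ell=\sum_{j=1}^{N\ell}j\sigma^jg_\ell$. If $v$ is spherical at $\ell$, then
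\[
(\sigma-1)D_\ell v=(N\ell+1)g_\ell v-a_\ell v.
\]
So $\kappa(D_\ell v)$ is defined whenever $\kappa(v)$ is.

At maximal level at $\ell$ the points $xt_i$ are defined over $E_\ell$. The congruence relation \cite{Ca} therefore shows that $y(g_\ell v)$ and $\Fr\,y(v)$ have the same reduction. Let $p^mP=y(v)$. By \eqref{cocycle} and $\Fr^2-a_\ell\Fr+N\ell=0$, the reduction of $\kappa(D_\ell v)(\sigma)$ is that of
\[
-((N\ell+1)\Fr-a_\ell)P,\quad\text{hence that of}\quad-N\ell\,\Fr^{-1}(\Fr^2-1)P.
\]
Reduction is injective on $A[p^m]$, so
\begin{equation}\label{fs}
\kappa(D_\ell v)(\sigma)=c\cdot\kappa(v)(\Fr^2).
\end{equation}
For a set $\mathfrak n$ of such primes put $\kappa_{\mathfrak n}=\kappa(\prod_{\ell\in\mathfrak n}D_\ell\cdot f_\Sigma[\otimes\tilde l_\p])$. The proofs of (i) and (iv) above apply to $\kappa_{\mathfrak n}$ away from $\mathfrak n$. By Lemma \ref{local}, $\partial_\q\kappa_{\mathfrak n}$ is a multiple of $l_\q$ for $\q\in\Sigma$.

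Let $s\in\Sel_\Sigma(l)$ be non-zero. After scaling, $s$ is integral and its conjugate $s^c$ is orthogonal to $\kappa_{\mathfrak n}$ at every place outside $\mathfrak n$, for all $m$ and $\mathfrak n$. Suppose that $s$ modulo $p^m$ is locally trivial at $\mathfrak n$. For a further prime $\ell'$, global reciprocity gives $(\kappa_{\mathfrak n\cup\{\ell'\}},s^c)_{\ell'}=0$. Up to a unit, this is the Weil pairing of $\kappa_{\mathfrak n\cup\{\ell'\}}(\sigma)$ with $s^c(\Fr^2)=c\,s(\Fr^2)$. By \eqref{fs} and Chebotarev's theorem we obtain
\begin{equation}\label{wedge}
\hat\kappa_{\mathfrak n}(h)\wedge\hat s(h)\equiv0\bmod p^m\quad\text{for all }h\in N_m.
\end{equation}

We claim that $\hat s(g)=0$ implies $\hat\kappa(g)=0$ for $g\in N$. Polarizing \eqref{wedge} for $\mathfrak n=\emptyset$ gives $\hat\kappa(g)\wedge\hat s(h)=0$ for all $h\in N$. Next choose $\ell$ with $\Fr$ close to $cg$. Then $s$ modulo $p^m$ is locally trivial at $\ell$, and $\beta=\kappa_{\{\ell\}}$ satisfies $\beta(\sigma)=c\hat\kappa(g)$. Also $\beta(c\sigma c)=-\beta(\sigma)$, because $N\ell\equiv-1$. For $\eta\in\Gamma_E$ and $h_1=\eta\sigma\eta^{-1}$ we find
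\[
\hat\beta(h_1)=(\eta c-c\eta)\hat\kappa(g),\qquad\hat s(h_1)=0.
\]
Polarize \eqref{wedge} for $\mathfrak n=\{\ell\}$ and let $m$ grow. This gives $(\eta c-c\eta)\hat\kappa(g)\wedge\hat s(h)=0$ for all $h\in N$. In an eigenbasis of $c$ the commutators $\eta c-c\eta$ span the antidiagonal matrices. A non-zero vector spans $V$ together with its images under these matrices. As $\hat s\neq0$, the claim follows.

So $\hat\kappa=\Phi\circ\hat s$ for a $\Z_p$-linear map $\Phi$ on $\hat s(N)$. By \eqref{wedge} every vector is an eigenvector of $\Phi$. Hence $\Phi$ is a scalar and $\kappa\in\Q_ps$.
\end{proof}

\section{Pfaffian $\LI$-invariants}
We solve the linear relations of Proposition \ref{reciprocity}, first integrally in rank zero and then rationally in any rank. We fix an ordering of $S$ and write $\delta_\p$ for the standard basis vectors.

\subsection{The integral formula}
Assume (H1)--(H3). For $\p\in S$ the group $\widehat T_\p$ is free over $\Z_p$ if $\p\mid p$, and finite cyclic otherwise. Put $R=\Z_p$ if all these groups are free. Otherwise let $R$ be the quotient of $\Z_p$ by the order of the smallest one. Then each $\widehat T_\p\otimes R$ is free over $R$, and $\TT_S$ is an $R$-module. Its elements are the multilinear forms on $\prod_{\p\in S}\Hom(T_\p,R)$.

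Let $\Z/p^m$ be a quotient of $R$. By (H2) and (H3) the $p^m$-Selmer group vanishes. By Poitou--Tate duality, the map $(\partial_\p)_{\p\in S}$ is an isomorphism from the $p^m$-Selmer group relaxed at $S$ onto $\bigoplus_{\p\in S}\Hom(A(E_\p),\Z/p^m)$. Let $s(l_\q)$ be the preimage of $l_\q$.

\begin{Def}
The $\LI$-invariant of a pair $\p\neq\q$ in $S$ is the bilinear form $\LI_{\p\q}(l_\p,l_\q)=l_\p(\loc_\p s(l_\q))$. We put $\LI_{\p\p}=0$.
\end{Def}

Global reciprocity gives $(s(l_\q),s(l_\q))_\q=0$ and $\LI_{\p\q}(l_\p,l_\q)=-\LI_{\q\p}(l_\q,l_\p)$. The Pfaffian of the matrix $(\LI_{\p\q}(l_\p,l_\q))$ is multilinear in $l$. Passing to the limit over $m$ if $R=\Z_p$, we obtain an element $\Pf(\LI_{\p\q})\in\TT_S$.

\begin{Theorem}[Leading term in rank zero]\label{integral}
Assume \textup{(H1)--(H3)} and that $r$ is even. Then $Q_\emptyset\in\Z_{(p)}$ and
\[
Q_S=\pm\, Q_\emptyset\cdot\Pf(\LI_{\p\q})\quad\text{in }\TT_S.
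\]
For every anticyclotomic extension $L/E$ of conductor dividing $\m$, the congruence \eqref{new} holds in $\Z_p[\G]$.
\end{Theorem}

\begin{proof}
The integrality was noted at the start of Section \ref{classes}. Fix $l$ with values in $\Z/p^m$, and let $M_\Sigma=(\LI_{\p\q}(l_\p,l_\q))_{\p,\q\in\Sigma}$. We prove $Q_\Sigma(l)=\pm Q_\emptyset\Pf M_\Sigma$ for definite $\Sigma$ by induction. The case $\Sigma=\emptyset$ is trivial.

Let $\p\in\Sigma$. By Proposition \ref{reciprocity}(i) and (iii),
\[
\kappa_{\Sigma\setminus\{\p\}}(l)=\sum_{\q\in\Sigma}a_\q s(l_\q),\qquad a_\p=0,\quad a_\q=\pm Q_{\Sigma\setminus\{\p,\q\}}(l)\ \ (\q\neq\p).
\]
The $\q$-th entry of $M_\Sigma\mathbf a$ is the pairing at $\q$ of this class with $s(l_\q)$. So parts (ii) and (iv) say that
\begin{equation}\label{system}
M_\Sigma\,\mathbf a=\pm Q_\Sigma(l)\,\delta_\p .
\end{equation}

We do not know the relative signs of the $a_\q$, so we isolate one of them. Lift $M_\Sigma$ to an alternating matrix $M$ over $\Z_p$ with $\Pf M\neq0$. Write $M^{\p\q}$ for $M$ with the rows and columns $\p,\q$ deleted. Then
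\begin{equation}\label{inverse}
(M^{-1})_{\q\p}=\pm\Pf M^{\p\q}/\Pf M .
\end{equation}
Choose the pair $\p\neq\q$ so that $\Pf M^{\p\q}$ has minimal valuation. The $\q$-th row of $M^{-1}$, divided by its $\p$-th entry, is then an integral vector $\mathbf u$ with $u_\p=1$ and
\[
\mathbf uM=\pm(\Pf M/\Pf M^{\p\q})\,\delta_\q^{t}.
\]
In particular this quotient of Pfaffians is integral. Multiplying \eqref{system} by $\mathbf u$ and using the induction hypothesis, we get
\[
Q_\Sigma(l)=\pm\frac{\Pf M}{\Pf M^{\p\q}}\,a_\q=\pm\frac{\Pf M}{\Pf M^{\p\q}}\,Q_\emptyset\Pf M^{\p\q}=\pm Q_\emptyset\Pf M_\Sigma
\]
in $\Z/p^m$.

Thus at each $l$ one of the two multilinear forms $Q_S\pm Q_\emptyset\Pf(\LI_{\p\q})$ vanishes. A group is not the union of two proper subgroups, so induction on the number of variables shows that one of them vanishes identically. If $R=\Z_p$, the same sign occurs for infinitely many $m$. This proves the first formula, and \eqref{new} follows from Proposition \ref{split}.
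\end{proof}

\subsection{Arbitrary rank}
We drop (H1)--(H3). If some prime of $S$ does not divide $p$, then $\TT_S$ is finite. We therefore assume that $S$ is non-empty and consists of primes above $p$. Let $s_1,\dots,s_\rho$ be a basis of $\Sel=\HH^1_f(E,V)$.

Put $P=\bigoplus_{\p\in S}\HH^1_f(E_\p,V)$ and choose an isotropic complement of each summand. This identifies $\bigoplus_{\p\in S}\HH^1(E_\p,V)$ with $P\oplus P^\vee$, the second projection being $\partial$. By Poitou--Tate duality the image of the Selmer group relaxed at $S$ is maximal isotropic. It meets $P$ in $\loc(\Sel)$, so it projects onto $\loc(\Sel)^\perp$ and defines an alternating form on that space. Extend this form to an alternating map $\alpha\colon P^\vee\to P$. The image is then
\begin{equation}\label{graph}
\{(\alpha\lambda+\loc s,\lambda)\mid s\in\Sel,\ \lambda\in\loc(\Sel)^\perp\}.
\end{equation}

\begin{Def}
For $\Sigma\subseteq S$ and $l_\p\in\Hom(T_\p,\Q_p)\subseteq P^\vee$ put
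\[
M_\Sigma(l)=\begin{pmatrix}(l_\p(\alpha l_\q))_{\p,\q\in\Sigma}&(l_\p(s_j))_{\p,j}\\[2pt]-(l_\q(s_j))_{j,\q}&0\end{pmatrix}.
\]
The multilinear form $l\mapsto\Pf M_\Sigma(l)$ is an element $\RR_\Sigma\in\TT_\Sigma\otimes\Q_p$. For $\omega=\gamma\, s_1\wedge\dots\wedge s_\rho$ we put $\RR_\Sigma(\omega)=\gamma\RR_\Sigma$.
\end{Def}

The element $\RR_\Sigma(\omega)$ does not depend on the choices. A change of basis multiplies the Pfaffian by its determinant. Another extension $\alpha$ differs by an element of $\loc(\Sel)\wedge P$, which amounts to unipotent row and column operations. Other complements change $\alpha$ by a block diagonal alternating map, which leaves $M_\Sigma(l)$ unchanged. For $\rho=0$ we recover $\Pf(\LI_{\p\q})$.

\begin{Theorem}[Leading term in arbitrary rank]\label{rational}
There is an element $\omega\in\bigwedge^\rho\Sel$ such that
\[
Q_\Sigma=\pm\RR_\Sigma(\omega)\quad\text{in }\TT_\Sigma\otimes\Q_p
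\]
for all definite $\Sigma\subseteq S$, in particular for $\Sigma=S$. If $\rho=0$ and $r$ is even, one can take $\omega=Q_\emptyset$. If $\rho=1$ and $r$ is odd, one can take for $\omega$ the Heegner point $y(f_\emptyset)\in A(E)\otimes\Q$.
\end{Theorem}

\begin{proof}
Let all $l_\p$ be non-zero and scaled as in Section \ref{modified}. For $\lambda\in\loc(\Sel)^\perp$ choose, linearly in $\lambda$, a relaxed Selmer class $\tilde s(\lambda)$ with localization $(\alpha\lambda,\lambda)$. By \eqref{graph}, the relaxed classes $\beta$ with $\partial\beta\in\bigoplus_{\q\in\Sigma}\Q_pl_\q$ are uniquely of the form
\[
\beta=\tilde s\Bigl(\sum a_\q l_\q\Bigr)+\sum b_js_j,
\]
where the last $\rho$ entries of $M_\Sigma(l)(\mathbf a,\mathbf b)^t$ vanish. The other entries are the pairings $(\beta,e_\q)_\q$, with $e_\q$ taken in the chosen complement. In particular
\begin{equation}\label{kernel}
\ker M_\Sigma(l)\cong\Sel_\Sigma(l).
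\end{equation}

\emph{Step 1: proportionality.} Let $\Sigma$ be definite with $Q_\Sigma(l)\neq0$. Add or remove one prime $\p\in S$ to get an indefinite set $\Sigma'$. The local conditions of $\Sigma$ and $\Sigma'$ at $\p$ are maximal isotropic and meet in the hyperplane $\ker l_\p$. By Proposition \ref{reciprocity}(ii) or (iii), the localization of $\kappa=\kappa_{\Sigma'}(l)$ is not in this hyperplane. By Proposition \ref{kolyvagin}, $\kappa$ spans $\Sel_{\Sigma'}(l)$.

A class $s\in\Sel_\Sigma(l)$ is orthogonal to $\kappa$ at $\p$ by global reciprocity, so $\loc_\p s$ lies in the hyperplane. Then $s\in\Sel_{\Sigma'}(l)=\Q_p\kappa$, which forces $s=0$. By \eqref{kernel}, $\RR_\Sigma$ is non-zero at $l$.

So the multilinear form $Q_\Sigma$ vanishes wherever $\RR_\Sigma$ does. If $\RR_\Sigma=0$, then $Q_\Sigma=0$. Otherwise the two forms are proportional as linear functions of any one variable. All partial derivatives of the rational function $Q_\Sigma/\RR_\Sigma$ therefore vanish, and $Q_\Sigma=\gamma_\Sigma\RR_\Sigma$ for some $\gamma_\Sigma\in\Q_p$.

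It remains to compare the constants $\gamma_\Sigma$. Fix $l$ at which every non-zero $\RR_\Sigma$ is non-zero.

\emph{Step 2: descent.} Suppose $\RR_\Sigma\neq0$, which implies $|\Sigma|\geq\rho$. If $|\Sigma|>\rho$, the $\Sigma\times\Sigma$ block of the invertible matrix $M_\Sigma(l)^{-1}$ cannot vanish. By \eqref{inverse} there are $\p,\q\in\Sigma$ with $\RR_{\Sigma\setminus\{\p,\q\}}\neq0$. By Proposition \ref{reciprocity}, the coordinates of $\kappa_{\Sigma\setminus\{\p\}}(l)$ satisfy
\[
M_\Sigma(l)(\mathbf a,\mathbf b)^t=\pm Q_\Sigma(l)\,\delta_\p,\qquad a_\q=\pm Q_{\Sigma\setminus\{\p,\q\}}(l).
\]
Solving for $a_\q$ with \eqref{inverse} gives $\gamma_\Sigma=\pm\gamma_{\Sigma\setminus\{\p,\q\}}$. Repeating this, we reach a set with $\rho$ elements.

\emph{Step 3: exchange.} For $|\Sigma|=\rho$ we have $\Pf M_\Sigma(l)=\pm\det(l_\p(s_j))$. This is non-zero exactly when the $l_\p$, $\p\in\Sigma$, form a basis of $\Sel^\vee$. Any two such sets are joined by a chain of single exchanges, so consider two of the form $\Sigma_0\cup\{\p\}$ and $\Sigma_0\cup\{\p'\}$.

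The $l_\q$ with $\q\in\Sigma_0$ are independent on $\Sel$. By \eqref{graph}, the class $\kappa_{\Sigma_0}(l)$ therefore lies in $\Sel$. It is killed by these $l_\q$, so it is $\gamma$ times the cofactor vector of the matrix $(l_\q(s_j))_{\q\in\Sigma_0,j}$ for some $\gamma$. Proposition \ref{reciprocity}(ii) shows that both constants equal $\pm\gamma$.

Thus all $\gamma_\Sigma$ agree up to sign, and their common value defines $\omega$. If all $\RR_\Sigma$ with $\Sigma$ definite vanish, any $\omega$ will do. For $\rho=0$ and $r$ even we have $\RR_\emptyset=1$, so $\omega=Q_\emptyset$. For $\rho=1$ and $r$ odd, Proposition \ref{reciprocity}(ii) gives $Q_{\{\p\}}=\pm\RR_{\{\p\}}(y(f_\emptyset))$ for every $\p\in S$, so we can take $\omega=y(f_\emptyset)$.
\end{proof}

\begin{Remark}
(i) Together with Proposition \ref{split}, the theorem determines $\Theta$ modulo $I^{k+1}$, up to sign, after multiplication by a non-zero integer that depends neither on $L$ nor on the exponents $m_\p$.

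(ii) The hypotheses on $\rho$ in the two explicit cases follow from non-vanishing. If $Q_\emptyset\neq0$, then $\rho=0$ by Step 1. If $y(f_\emptyset)$ has infinite order, then $\rho=1$ by Proposition \ref{kolyvagin}.
\end{Remark}

\end{document}
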